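\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\Xb}{\overline X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ad}{ad}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\textbf{Symplectic leaves of the moduli of local systems\\ with arbitrary monodromy at infinity}}
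\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The derived stack of $G$-local systems on a smooth complex variety is shifted Poisson. Pantev and To\"en obtained symplectic leaves by prescribing the monodromy at infinity, assuming that the boundary divisor has at most double crossings and that the monodromies form strict pairs. We remove both assumptions. Our leaves agree below the middle dimension with a canonical derived moduli stack, and this range is optimal. The main tool is a criterion for completing an isotropic morphism to a Lagrangian one without changing its truncation.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be a reductive group. The $G$-character variety of a punctured curve is Poisson, and one obtains its symplectic leaves by prescribing the conjugacy classes of the monodromies around the punctures \cite{ghjw}. Pantev and To\"en \cite{pt} extended this picture to a smooth complex variety $X$ of any dimension $d$. Restriction to the boundary at infinity is a Lagrangian morphism $Loc_G(X)\to Loc_G(\partial X)$ by \cite{ca1}, so $Loc_G(X)$ is $(2-2d)$-shifted Poisson by \cite{ms}. A \emph{generalized symplectic leaf} \cite[Definition 3.1]{pt} is a fiber product
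\[
Loc_G(X)\times_{Loc_G(\partial X)}L,
\]
where $L\to Loc_G(\partial X)$ is another Lagrangian. It is $(2-2d)$-shifted symplectic.

Choose a smooth compactification $j:X\hookrightarrow\Xb$ whose boundary $D$ has simple normal crossings. Near a point lying on $r$ components of $D$, a local system is given by $r$ commuting elements of $G$. A \emph{monodromy type} $\lambda$ prescribes the conjugacy class of this tuple along each stratum of $D$. The local systems of type $\lambda$ form an ordinary algebraic stack $\mathcal M_G(X,\lambda)$.

In \cite[Theorem 4.7, Remark 4.8, Proposition 4.13]{pt} this stack is realized as the truncation of a leaf under two hypotheses. No three components of $D$ may meet, and the pairs of monodromies at the crossings must be \emph{strict}. The extension to arbitrary $D$ is stated there as an expectation, and the non-strict case is left open. More recently, Christ and Lampetti \cite{cl} constructed Poisson structures on moduli of constructible and perverse sheaves. They obtain leaves for a smooth divisor, and point out the difficulty caused by crossings. We prove the following, with no hypothesis on $D$ or $\lambda$.

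\begin{introthm}[see Theorem~\ref{main} and Proposition~\ref{sharp}]\label{intro}\
\begin{enumerate}
\item Every $\mathcal M_G(X,\lambda)$ is the truncation of a generalized symplectic leaf $\mathcal S_\lambda$ of $Loc_G(X)$.
\item The stack $\mathcal M_G(X,\lambda)$ has a canonical derived enhancement $Loc_G(X,\lambda)$, with a canonical closed $2$-form of degree $2-2d$. There is a morphism
\[
\iota:Loc_G(X,\lambda)\longrightarrow\mathcal S_\lambda
\]
which preserves the forms, is the identity on truncations, and has relative tangent complex of amplitude $\geq d$. If $\lambda$ is strict (Definition~\ref{strict}), one can take $\mathcal S_\lambda=Loc_G(X,\lambda)$.
\item For every $d\geq2$, statement $(2)$ becomes false if $\geq d$ is replaced by $\geq d+1$.
\end{enumerate}
\end{introthm}

Two comments are in order. First, strictness cannot always be achieved by changing the compactification. This already fails for $SL_2$-local systems on $(\mathbb C^*)^2$ (Example~\ref{torus}). Second, in the non-strict case the construction of $\mathcal S_\lambda$ involves choices. By $(2)$ and duality, they affect the tangent cohomology only in the middle degree.

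The proof has two parts. For every type we construct a canonical \emph{isotropic} morphism to $Loc_G(\partial X)$, which is Lagrangian in the strict case. We then complete it to a Lagrangian. Theorem~\ref{completion} shows that the only obstruction to doing so is linear, and intersection cohomology removes this obstruction. Centralizers of monodromies need not be reductive, so the stacks involved have higher quasi-coherent cohomology. Much of the work consists in killing the classes that arise from it.

Several ingredients are borrowed. The linear surgery is Ranicki's \cite{ra}, in the form given in \cite{nine}. Cutting a derived stack at half its amplitude comes from the Darboux theorem of \cite{bbj}. Proposition~\ref{moment} is a variant, for families of Lagrangians, of the moment map description of Park's symplectic pushforward \cite{pa}.

Section~\ref{s1} studies derived zero loci on quotient stacks. Section~\ref{s2} gives two constructions of Lagrangians, and Section~\ref{s3} proves the completion theorem. Section~\ref{s4} applies it to local systems and discusses strictness and optimality. Section~\ref{s5} records what remains open.

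\subsection*{Notation and conventions}

\begin{description}
\item[$k$] a field of characteristic zero. Derived Artin stacks are locally of finite presentation over $k$, apart from truncations and infinitesimal neighborhoods.
\item[$G,\g,\kappa$] a reductive group over $k$, its Lie algebra, and a non-degenerate invariant symmetric form on $\g$.
\item[$Loc_G(K)$] the derived stack $\Map(K,BG)$.
\item[$t_0Y$] the classical truncation of $Y$.
\item[Amplitude] Tor-amplitude, in cohomological degrees. A complex \emph{lies in degrees $\le b$} if its cohomology sheaves vanish above $b$. Functors are derived, except for $j_*$.
\item[$Z(s)$] the derived zero locus of a section $s$ of a perfect complex $V$ on $B$. We have $\TT_{Z(s)/B}=V[-1]$. Pullbacks are often left implicit.
\item[$\DR(Y/B)$] the Hodge-completed de Rham complex, with Hodge filtration $\Fil^p$ and graded pieces $\Gamma(Y,\wedge^p\LL_{Y/B})[-p]$.
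\item[$\A(Y/B)$] the complex $\Fil^2\DR(Y/B)[2]$ of closed $2$-forms. We omit $B$ when it is a point.
\item[$m,n$] integers with $m\geq1$ and $n=1-2m$. In the application $m=d-1$.
\end{description}

\section{Derived zero loci on quotient stacks}\label{s1}

\subsection{Quasi-affine quotients}

A \emph{quasi-affine quotient} is a derived Artin stack $B=[U/G']$, with $G'$ reductive and $U$ a quasi-compact open subscheme of a derived affine scheme. This class is closed under finite products. It contains every stack which is affine and of finite presentation over one of its members. The functor $\Gamma(B,-)$ has finite cohomological dimension and commutes with filtered colimits. If $U$ is affine we call $B$ an \emph{affine quotient}, and then $\Gamma(B,-)$ is $t$-exact.

\begin{lem}\label{factor}
Let $B$ be a quasi-affine quotient and $\phi:V\to\mathcal N$ a morphism of quasi-coherent complexes, with $V$ perfect.
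\begin{enumerate}
\item Suppose that $V$ lies in degrees $\le b$ and $\mathcal N$ in degrees $<b$. There are a vector bundle $E$ and a map $E[-b]\to V$, surjective on $\mathcal H^b$, whose composite with $\phi$ is null.
\item If $V$ has amplitude $\geq a$ and $\mathcal N$ lies in degrees $\le a$, then $\phi$ factors through a vector bundle placed in degree $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\mathcal G=\fib(\phi)$. Then $\mathcal H^b(\mathcal G)$ surjects onto the finitely generated sheaf $\mathcal H^b(V)$. On $U$, the complex $\mathcal G$ is the restriction of its direct image to an affine scheme, so $H^b(U,\mathcal G)$ generates $\mathcal H^b(\mathcal G)$. Choose a finite-dimensional subrepresentation $E\subset H^b(U,\mathcal G)$ generating $\mathcal H^b(V)$. By reductivity the inclusion lifts to an equivariant map $E[-b]\to\Gamma(U,\mathcal G)$.

(2) Let $V$ have amplitude in $[a,b]$. If $b>a$, then by (1) the map $\phi$ factors through $\cofib(E[-b]\to V)$, which has amplitude in $[a,b-1]$. Conclude by induction.
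\end{proof}

\subsection{Presentations and refinements}

\begin{df}
A \emph{presentation} of a derived stack $Y$ is an equivalence $Y\simeq Z(s)$. Here $s$ is a section of a perfect complex $V$ of amplitude $\geq m$, on a quasi-affine quotient $B$ with $\TT_B$ in degrees $\le m$.
\end{df}

Since $m\geq1$, the map $q:Y\to B$ is affine and $t_0Y=t_0B$.

Suppose given a map $V\to Q$, with $Q$ a vector bundle placed in degree $m-1$. Let $B'$ be the zero locus of the image of $s$ in $Q$. On $B'$ the section $s$ lifts to a section $s'$ of $V'=\fib(V\to Q)$, and $Y\simeq Z(s')$. The complex $\TT_{B'/B}=Q[-1]$ lies in degree $m$, so $(B',V',s')$ is again a presentation. A \emph{refinement} is a finite sequence of such operations. It comes with maps $Y\to B'\to B$ and $V^\vee\to V'^\vee$.

Refinements kill the classes that would vanish for degree reasons if $B$ were affine.

\begin{lem}\label{efface}
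Let $\mathcal G$ be a quasi-coherent complex on $B$ in degrees $\le g$. Let $p\geq1$ and $i>g-pm$. Every class in $H^i(B,(V^\vee)^{\otimes p}\otimes\mathcal G)$ maps to zero in $H^i(B',(V'^\vee)^{\otimes p}\otimes\mathcal G)$ for some refinement. The same holds for complexes and cohomology on $Y$.
\end{lem}

\begin{proof}
The class is a map $V\to(V^\vee)^{\otimes(p-1)}\otimes\mathcal G[i]$, whose target lies in degrees $\le m-1$. By Lemma~\ref{factor}(2) it factors through a vector bundle $Q$ in degree $m-1$. It therefore vanishes on $V'=\fib(V\to Q)$. For a complex $\mathcal G$ on $Y$, apply this to $q_*\mathcal G$ and use the projection formula.
\end{proof}

The lemma also applies to symmetric and exterior powers, since these are natural summands of tensor powers.

\begin{lem}\label{extend}
Let $\mathcal P$ be a derived Artin stack, possibly higher, with $\TT_{\mathcal P}$ in degrees $\le m$. After a refinement, any given morphism $Y\to\mathcal P$ extends to $B$.
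\end{lem}

\begin{proof}
We use the infinitesimal neighborhoods $Y=Y^{(0)}\to Y^{(1)}\to\cdots\to B$ of \cite[Chapter 9, \S5]{gr}; see also \cite[Theorem 3.41]{hkr}. They are functorial in $B$, and $Y^{(p)}$ is a square-zero extension of $Y^{(p-1)}$ by
\[
\Sym^p(\LL_{Y/B}[-1])=\Sym^pV^\vee|_Y .
\]
Since $t_0Y=t_0B$, the tower converges to $B$: the connectivity of $\OO_B\to\OO_{Y^{(p)}}$ tends to infinity.

The obstruction to extending a morphism from $Y^{(p-1)}$ to $Y^{(p)}$ lies in
\[
H^1(Y,\Sym^pV^\vee\otimes\TT_{\mathcal P})
\]
and is natural under refinement. As $1>m-pm$, Lemma~\ref{efface} kills it. If $pm-m+1$ exceeds the cohomological dimension of $Y$, this group is zero for every presentation. Thus finitely many refinements give compatible extensions to all $Y^{(p)}$. They define a morphism from $B$, because $\mathcal P$ is nilcomplete.
\end{proof}

\subsection{Iterated zero loci}

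Let $q:Y=Z(s)\to B$, where $V$ has amplitude $\geq0$. The complex of affine functions on $Y$ is
\[
\OO^{\le1}=\cofib(s:V^\vee\to\OO_B).
\]
The $B$-stack $Y$ classifies retractions of $\OO_B\to\OO^{\le1}$. Hence $q_*\OO_Y=\operatorname{colim}_p\Sym^p\OO^{\le1}$, with successive quotients $\Sym^p(V^\vee[1])$.

\begin{lem}\label{linearize}
Let $E$ be a vector bundle on $B$, and $t$ a section of $E[-i]$ over $Y$.
\begin{enumerate}
\item If $(B,V,s)$ is a presentation and $m\le i\le2m$, then $Z(t)$ has a presentation whose base is a refinement of $B$.
\item Suppose that $B$ is an affine quotient, $V$ has amplitude $\geq m-1$, and $m-1\le i\le2m-1$. Then $Z(t)$ is the zero locus of a section of a perfect complex on $B$ of amplitude $\geq m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $t$ to $H^{-i}(B,\Sym^p\OO^{\le1}\otimes E)$ for some $p$. If $p\geq2$, consider its leading term in
\[
H^{-i}(B,\Sym^p(V^\vee[1])\otimes E)=H^{p-i}(B,\wedge^pV^\vee\otimes E).
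\]
In case (1) a refinement kills it, since $p-i>-pm$. In case (2) it is already zero, since $\Sym^p(V^\vee[1])$ lies in degrees $\le-pm<-i$. By descending induction we may take $p=1$.

Now $t$ is a map $E^\vee[i]\to\OO^{\le1}$, and $Z(t)$ classifies retractions of $\OO_B\to\cofib(t)$. Write the fiber of the latter map as $V_1^\vee\to\OO_B$. This is a section of $V_1$ whose zero locus is $Z(t)$. The complex $V_1$ is an extension of $V$ by $E[-i]$, so it has the required amplitude.
\end{proof}

\section{Symplectic and Lagrangian structures}\label{s2}

We use the definitions of \cite{ptvv}. If $(M,\omega)$ is $n$-shifted symplectic, an \emph{isotropic structure} on $f:Y\to M$ is a null-homotopy of $f^*\omega$ in $\A(Y)$. It is \emph{Lagrangian} if $\TT_Y\to f^*\TT_M\to\LL_Y[n]$ is a fiber sequence. Lagrangian correspondences compose by fiber product \cite{ca1}. A bar denotes the opposite form.

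\subsection{Linear Lagrangians and surgery}

A \emph{symplectic complex} is a perfect complex $C$ with a section of $(\wedge^2C^\vee)[n]$ inducing $C\simeq C^\vee[n]$. A map $R\to C$ of perfect complexes is \emph{isotropic} when it is equipped with a null-homotopy of the restricted form. It is a \emph{linear Lagrangian} if moreover $R\to C\to R^\vee[n]$ is a fiber sequence. We need three standard operations from algebraic surgery; see \cite{ra} and \cite[II, \S2.4]{nine}.

\begin{description}
\item[Composition.] If $R_1\to C\oplus\overline{C_0}$ and $R_0\to C_0$ are Lagrangian, so is $R_1\times_{C_0}R_0\to C$.
\item[Reduction.] If $F\to C$ is isotropic, put $F^\perp=\fib(C\to F^\vee[n])$. Then $C_0=F^\perp/F$ is symplectic, and $F^\perp\to C\oplus\overline{C_0}$ is Lagrangian.
\item[Surgery.] If $R\to C$ is Lagrangian, then $\Phi=\fib(R\to C)\simeq R^\vee[n-1]$ carries a form of degree $n-1$. A map $S\to\Phi$ from a perfect complex, with a null-homotopy of this form on $S$, gives a new Lagrangian $R'\to C$. Its fiber is $\Phi'=\fib(\Phi/S\to S^\vee[n-1])$.
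\end{description}

\begin{lem}\label{surgery}
On a quasi-affine quotient, a symplectic complex which has a linear Lagrangian has one of amplitude $\geq m$.
\end{lem}

\begin{proof}
Since $n-1=-2m$, we must arrange that $\Phi$ lies in degrees $\le m$. Suppose it lies in degrees $\le b$, with $b>m$. Choose a vector bundle $S$ in degree $b$ and a map $S\to\Phi$ surjective on $\mathcal H^b$.

In characteristic zero, the form on $S$ is null as soon as the underlying map $S\to S^\vee[n-1]$ is null. The target of this map lies in degree $2m-b<b$. By Lemma~\ref{factor}(1), we can make it null by replacing $S$ with a bundle surjecting onto it.

After surgery, $\Phi'$ is an extension of $\Phi/S$ by $S^\vee[n-2]$. The former lies in degrees $\le b-1$, and the latter in degree $2m-b+1\le m$. Conclude by induction on $b$.
\end{proof}

\begin{prop}\label{linear}
Let $C$ be a symplectic complex on an affine quotient $M$. Let $F\to C$ be isotropic, with $F$ of amplitude $\geq m$ and $C/F$ in degrees $\le m-1$. Let $f:Y\to M$ be a morphism from a quasi-affine quotient. If $f^*C$ has a linear Lagrangian, then it has one, $P\to f^*C$, which has amplitude $\geq m$ and factors through $f^*F$.
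\end{prop}

\begin{proof}
The reduction $C_0=\fib(C/F\to F^\vee[n])$ lies in degrees $\le m$. By self-duality it has amplitude in $[m-1,m]$.

Apply Lemma~\ref{surgery} on $M$ to $F^\perp$. We get a Lagrangian $R_1\to C\oplus\overline{C_0}$ of amplitude $\geq m$. The complex $R_1^\vee\otimes C/F$ lies in negative degrees and $M$ is an affine quotient. Hence $R_1\to C/F$ is null, and $R_1\to C$ factors through $F$.

By composition $f^*C_0$ has a Lagrangian. By Lemma~\ref{surgery} on $Y$, it has one, $R_0$, of amplitude $\geq m$. Take $P=f^*R_1\times_{f^*C_0}R_0$. It is an extension of $f^*R_1\oplus R_0$ by $f^*C_0[-1]$, so it has amplitude $\geq m$.
\end{proof}

\subsection{Families of Lagrangians}

Let $Y\xrightarrow{y}W\xrightarrow{\pi}B$ be affine morphisms of derived Artin stacks. Assume that $t_0y$ is an isomorphism and that $\LL_{Y/W}$ lies in degrees $\le-2$. Completed de Rham cohomology is nil-invariant in characteristic zero (compare \cite{bh}), so that, forgetting filtrations,
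\begin{equation}\label{nil}
\DR(W)\simeq\DR(Y),\qquad\DR(W/B)\simeq\DR(Y/B).
\end{equation}
In the present case this is the Poincar\'e lemma. Indeed, smooth-locally on $B$, the algebra $\OO_Y$ is obtained from $\OO_W$ by adjoining variables of degrees $\le-2$.

\begin{prop}\label{moment}
Let $e:W\to M$ be a morphism to an $n$-shifted symplectic stack $(M,\omega)$. Let $h$ and $h'$ be null-homotopies of the images of $\omega$ in $\A(Y)$ and $\A(W/B)$. Assume that
\begin{enumerate}
\item $h'$ makes $\TT_{W/B}\to e^*\TT_M$ a linear Lagrangian;
\item $h$ and $h'$ have homotopic images in $\A(Y/B)$.
\end{enumerate}
Then there are a section $\mu$ of $\pi^*\LL_B[n]$, a Lagrangian structure on $Z(\mu)\to M$, and a lift $Y\to Z(\mu)$ of $y$ along which this structure pulls back to $h$.
\end{prop}

\begin{proof}
For a functor $\Psi$ of relative stacks, let $\Psi^{\mathrm{tot}}$ be the total fiber of the square
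\[
\begin{array}{ccc}
\Psi(W)&\longrightarrow&\Psi(W/B)\\
\downarrow&&\downarrow\\
\Psi(Y)&\longrightarrow&\Psi(Y/B).
\end{array}
\]
It vanishes for $\Psi=\Gamma(\OO)$, and for $\Psi=\DR$ by \eqref{nil}. It therefore vanishes for $\Fil^1\DR$. The fiber sequence $\Gamma(\LL)\xrightarrow{d}\A\to\Fil^1\DR[2]$ now gives
\[
\A^{\mathrm{tot}}\simeq\Gamma(\LL)^{\mathrm{tot}}=\fib\big(\Gamma(W,\pi^*\LL_B)\to\Gamma(Y,y^*\pi^*\LL_B)\big).
\]
By (2), the data $(e^*\omega,h,h')$ extend to an $n$-cocycle of $\A^{\mathrm{tot}}$. We obtain a section $\mu$, a null-homotopy $\nu$ of $y^*\mu$, and a homotopy $e^*\omega\simeq d\mu$. Under this homotopy $h$ corresponds to $d\nu$. Likewise $h'$ corresponds to $d$ of the tautological null-homotopy of $\mu$ in $\LL_{W/B}[n]$.

Put $\Theta=T^*[n]B$. By \cite{ca2}, the differential of the tautological $1$-form on $\Theta$ is symplectic, the zero section is Lagrangian, and $\Theta\to B$ is a Lagrangian fibration. The homotopy $e^*\omega\simeq d\mu$ makes $(e,\mu):W\to M\times\overline\Theta$ isotropic. We check that
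\[
\TT_W\longrightarrow\TT_M\oplus\TT_\Theta\longrightarrow\LL_W[n]
\]
is a fiber sequence. It receives a map from the sequence
\[
\TT_{W/B}\longrightarrow\TT_M\oplus\TT_{\Theta/B}\longrightarrow\LL_W[n],
\]
with cofiber $\TT_B\xrightarrow{\mathrm{id}}\TT_B\to0$. The fibration structure of $\Theta$ maps this second sequence to
\[
\TT_{W/B}\longrightarrow\TT_M\longrightarrow\LL_{W/B}[n],
\]
equipped with the null-homotopy $h'$. This is a fiber sequence by (1). The fiber of the last map of sequences is $0\to\TT_{\Theta/B}\to\LL_B[n]$, which is a fiber sequence because the fibration is Lagrangian.

Thus $(e,\mu)$ is a Lagrangian correspondence. Composing it with the zero section makes $Z(\mu)\to M$ Lagrangian. The homotopy $\nu$ lifts $y$ to $Z(\mu)$, and the Lagrangian structure pulls back to $d\nu\simeq h$.
\end{proof}

\section{Lagrangian completion of isotropic morphisms}\label{s3}

\begin{thm}\label{completion}
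Let $A$ be an affine quotient with $\TT_A$ in degrees $\le m-1$. Let $F$ be a perfect complex on $A$ of amplitude $\geq m$, let $t$ be a section of $F[1]$, and let $\omega$ be an $n$-shifted symplectic structure on $M=Z(t)$. Let $f:Y\to M$ have an isotropic structure $h$, and assume that $Y$ has a presentation. The following are equivalent.
\begin{enumerate}
\item The symplectic complex $f^*\TT_M$ has a linear Lagrangian.
\item The morphism $f$ factors as $Y\to L\to M$, where $L\to M$ has a Lagrangian structure pulling back to $h$, the map $t_0Y\to t_0L$ is an isomorphism, and $\TT_{Y/L}$ has amplitude $\geq m+1$.
\end{enumerate}
\end{thm}

\begin{proof}
If (2) holds, then $\TT_L|_Y$ is a linear Lagrangian. Assume (1), and choose a presentation $(B,V,s)$ of $Y$.

\smallskip
\emph{Step 1: linear data on $Y$.} We have $\TT_{M/A}=F$. The graded pieces of $\Fil^2\DR(M/A)$ are $\Gamma(M,\wedge^pF^\vee)[-p]$ for $p\geq2$. Since $M$ is an affine quotient, they lie in degrees $\le p-pm\le2-2m$. The same bound holds for the complete filtered complex. The form $\omega$ has degree $n+2=3-2m$ in this complex, so it has a null-homotopy $h_0$ in $\A(M/A)$.

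In particular $F\to\TT_M$ is isotropic, with cofiber $\TT_A$. Proposition~\ref{linear} gives a map $P\to f^*F$ such that $P$ has amplitude $\geq m$ and $P\to f^*\TT_M$ is Lagrangian. This Lagrangian structure differs from the isotropic structure induced by $h_0$ by a section $b$ of $(\wedge^2P^\vee)[n-1]$. Put
\[
J=\cofib(P\to f^*F)\simeq\fib(P^\vee[n]\to\TT_A).
\]
The two descriptions show that $J$ has amplitude in $[m-1,m]$.

\smallskip
\emph{Step 2: extension to $B$.} Let $\mathcal P$ be the derived stack classifying the following data:
\begin{itemize}
\item a point $a$ of $A$ and a perfect complex $J$ of amplitude in $[m-1,m]$;
\item a map $F_a\to J$, whose fiber $P$ then has amplitude $\geq m$;
\item a section $b$ of $(\wedge^2P^\vee)[n-1]$;
\item a lift of $t(a)$ to a section $t'$ of $P[1]$.
\end{itemize}
It is a derived Artin stack by \cite{tv}. Its tangent complex is an iterated extension of
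\[
\TT_A,\qquad J^\vee\otimes J[1],\qquad F^\vee\otimes J,\qquad(\wedge^2P^\vee)[n-1],\qquad J,
\]
all of which lie in degrees $\le m$.

On $Y$ the section $t$ comes with a null-homotopy. Step~1 and the lift $t'=0$ therefore define a morphism $Y\to\mathcal P$. By Lemma~\ref{extend} we may assume that it extends to $B$. Put $W=Z(t')\to B$. The map $P\to F$ induces $e:W\to M$ over $B\to A$. The trivialization of $t'$ on $Y$ gives $y:Y\to W$, with $ey\simeq f$.

Since $P[1]$ has amplitude $\geq0$, the map $W\to B$ is a closed immersion. Hence $t_0Y=t_0W=t_0B$. Moreover $\TT_{Y/W}=\fib(V[-1]\to P)$ has amplitude $\geq m+1\geq2$. We are thus in the setting of Proposition~\ref{moment}, and it remains to verify its two conditions.

\smallskip
\emph{Step 3: the relative Lagrangian structure.} The affine functions on $W$ modulo $\OO_B$ form the complex $P^\vee$. The de Rham differential maps this complex $\OO_B$-linearly to closed relative $1$-forms, and induces $\LL_{W/B}\simeq P^\vee$. Taking products, $b$ defines a closed relative $2$-form $\tilde b$ of degree $n-1$, with underlying form $b$.

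Set $h'=e^*h_0+\tilde b$. The resulting isotropic structure on $\TT_{W/B}=P\to e^*\TT_M$ restricts on $Y$ to the Lagrangian structure of Step~1. Since $Y$ and $W$ have the same points, it is Lagrangian on $W$.

\smallskip
\emph{Step 4: compatibility with $h$.} The difference of $h$ and $h'$ in $\A(Y/B)$ is a class
\[
c\in H^{2-2m}(\Fil^2\DR(Y/B)).
\]
It is natural under refinement, with $W$ and $h'$ replaced by their base changes. The $p$-th graded piece of $\DR(Y/B)$ is $\Gamma(Y,\Sym^pV^\vee)$, and $2-2m>-pm$ for $p\geq2$. By Lemma~\ref{efface}, if $c$ lifts to $\Fil^p$, then after a refinement it lifts to $\Fil^{p+1}$. For large $p$, depending only on the cohomological dimension of $Y$, we have $H^{2-2m}(\Fil^p\DR(Y/B))=0$. After finitely many refinements, $c=0$.

\smallskip
\emph{Step 5: conclusion.} Proposition~\ref{moment} gives a Lagrangian $L=Z(\mu)\to M$ and a compatible map $Y\to L$. The complex $\LL_B[n]$ has amplitude $\geq m-1\geq0$. So $L\to W$ is a closed immersion, and $t_0Y=t_0L=t_0W$. The complex $\TT_{L/B}$ is an extension of $P$ by $\LL_B[n-1]$, and has amplitude $\geq m$. Therefore
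\[
\TT_{Y/L}=\fib(V[-1]\to\TT_{L/B})
\]
has amplitude $\geq m+1$.
\end{proof}

\section{Symplectic leaves for an arbitrary divisor at infinity}\label{s4}

Let $\Xb$ be a smooth proper complex variety of dimension $d$, let $D=\bigcup D_i$ be a simple normal crossings divisor, and put $X=\Xb-D$. Varieties carry their analytic topology. The \emph{strata} are the connected components of the sets $\bigcap_{i\in I}D_i-\bigcup_{i\notin I}D_i$.

Choose a closed regular neighborhood $T$ of $D$, and let $X'$ be the closure of its complement. These are compact oriented manifolds with a common boundary, which we identify with $\partial X$, and $X'\simeq X$. Triangulate $\Xb$ so that $T$, $X'$, $\partial X$ and the closed strata are full subcomplexes. We write $U_\sigma$ for the open star of a simplex $\sigma$, and $\sigma\le\tau$ when $\sigma$ is a face of $\tau$. The $i$-skeleton of a subcomplex $K$ is $K_{(i)}$.

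\subsection{Local systems of a given type}

\begin{df}
A \emph{monodromy type} $\lambda$ assigns to each stratum $S$ the conjugation orbit of a commuting tuple in $G(k)$, indexed by the components $D_i\supset S$. Whenever $S\subset\overline{S'}$, forgetting entries must send the orbit of $S$ to the orbit of $S'$.
\end{df}

Every representation $\pi_1(X)\to G(k)$ has a type, given by its values on the meridians.

If the interior of $\sigma$ lies on exactly $r$ components of $D$, then $U_\sigma-D\simeq(S^1)^r$. The orbit $O_\sigma$ prescribed by $\lambda$ defines a locally closed substack
\[
\F_\sigma=[O_\sigma/G]\subset t_0Loc_G(U_\sigma-D).
\]
It is a quasi-affine quotient. It is isomorphic to $BH_\sigma$, where $H_\sigma$ is the centralizer of the tuple; we write $\mathfrak h_\sigma$ for its Lie algebra. Restriction of local systems makes $\sigma\mapsto\F_\sigma$ a functor on the face poset. For a subcomplex $K$, form the limit in derived stacks
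\[
\F(K)=\lim_{\sigma\subset K}\F_\sigma .
\]
If $K\cap D=\varnothing$, then $\F(K)=Loc_G(K)$. We define
\begin{equation}\label{def}
\Lambda=\F(T),\qquad Loc_G(X,\lambda)=\F(\Xb)\simeq Loc_G(X)\times_{Loc_G(\partial X)}\Lambda .
\end{equation}

Truncation commutes with limits, and local systems glue. Hence $t_0Loc_G(X,\lambda)$ is the intersection of the inverse images of the $\F_\sigma$ in $t_0Loc_G(X)$. This locally closed substack is the stack $\mathcal M_G(X,\lambda)$ of local systems of type $\lambda$. In the same way, $t_0\Lambda$ is the stack of local systems of type $\lambda$ on $T-D\simeq\partial X$.

At a point $\rho$, the tangent complex of $\F_\sigma$ is $H^0(U_\sigma-D,\ad\rho)[1]$. Therefore
\begin{equation}\label{tangent}
\TT_{\F(K),\rho}\simeq\Gamma(K,j_*\ad\rho)[1].
\end{equation}

\begin{prop}\label{cells}
Let $d\geq2$ and $m=d-1$. Then $\Lambda$ has a presentation, and $Loc_G(\partial X)$ is a zero locus $Z(t)\to A$ of the kind required in Theorem~\ref{completion}.
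\end{prop}

\begin{proof}
Attaching an $i$-simplex $\sigma$ to a subcomplex $K$ gives
\[
\F(K\cup\sigma)\simeq\F(K)\times_{\Map(\partial\sigma,\F_\sigma)}\F_\sigma .
\]
For $i\geq1$ the morphism $BH_\sigma\to\Map(S^{i-1},BH_\sigma)$ is affine and of finite presentation. Hence $\F(K)$ is affine over $\F(K_{(0)})=\prod_v\F_v$. So it is a quasi-affine quotient, and an affine quotient if $K\cap D=\varnothing$. By \eqref{tangent}, its tangent complex lies in degrees $\le\dim K-1$.

For $i\geq3$ the formal exponential gives an equivariant identification $\Omega^{i-2}H_\sigma\simeq\Omega^{i-2}\mathfrak h_\sigma$. Thus evaluation at a vertex exhibits $\Map(\partial\sigma,BH_\sigma)$ as the total space of $\mathfrak h_\sigma[2-i]$ over $BH_\sigma$, with the constant maps as zero section. Attaching $\sigma$ therefore amounts to taking the zero locus of a section of $E[2-i]$, where $E$ is a vector bundle pulled back from $\F(K_{(0)})$.

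For $\Lambda$, start with $B=\F(T_{(m+1)})$ and $V=0$. The remaining simplices have dimensions $m+2\le i\le2m+2$. Attach them one at a time, using Lemma~\ref{linearize}(1).

For $Loc_G(\partial X)$, start with $A=Loc_G((\partial X)_{(m)})$. The remaining simplices have dimensions $m+1\le i\le2m+1$, and Lemma~\ref{linearize}(2) applies to those with $i\geq3$.

Only the $2$-simplices in the case $m=1$ are left. By reductivity there is an equivariant map $\phi:G\to\g$, \'etale at $1$, with $\phi(1)=0$. There is also an invariant function equal to $1$ at the identity and to $0$ on the rest of $\phi^{-1}(0)$. Replace $A$ by the open substack where this function is invertible on the boundary holonomy of each $2$-simplex. This is still an affine quotient. Attaching the $2$-simplices now amounts to the vanishing of $\phi$ on these holonomies, which is the vanishing of a section of a vector bundle.
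\end{proof}

\subsection{The canonical isotropic structure}

For a linear algebraic group $H$, the graded pieces of $\A(BH)$ are
\[
\Gamma(BH,\Sym^p\mathfrak h^\vee)[2-2p],\qquad p\geq2 .
\]
The space of closed $2$-forms of degree $2$ on $BH$ is therefore the discrete set $(\Sym^2\mathfrak h^\vee)^H$. Consequently the restrictions $\kappa|_{\mathfrak h_\sigma}$ determine a homotopy coherent family of closed forms on the $\F_\sigma$. Pull them back to $\F(K)$ and take the colimit over the simplices. We obtain a map, natural in $K$,
\[
C_*(K,k)[-2]\longrightarrow\A(\F(K)).
\]
On tangent complexes, it evaluates the cup product defined by $\kappa$ on a chain.

For $K$ disjoint from $D$ this is the transgression of \cite{ptvv}. Thus the fundamental cycle of $\partial X$ gives the $(3-2d)$-shifted symplectic form on $Loc_G(\partial X)$. The fundamental chain of $X'$ gives the Lagrangian structure of \cite{ca1} on $Loc_G(X)$. The fundamental chain of $T$, with the opposite sign, gives an isotropic structure on
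\[
f:\Lambda\longrightarrow Loc_G(\partial X).
\]
On the fiber product \eqref{def}, the difference of these two null-homotopies is the closed $2$-form associated with $[\Xb]$. It has degree $2-2d$, and we denote it by $\omega_\lambda$.

\subsection{The intersection complex and the leaves}

For a local system $\mathcal L$ on the complement of $D$, let $IC(\mathcal L)$ be its intersection complex \cite{gm}, normalized to extend $\mathcal L$ in degree zero. It is characterized by the following conditions along each stratum $i:S\to\Xb$ of complex codimension $r\geq1$:
\begin{equation}\label{ic}
i^*IC\ \text{lies in degrees}\ \le r-1,\qquad i^!IC\ \text{lies in degrees}\ \geq r+1 .
\end{equation}
Its zeroth cohomology sheaf is $j_*\mathcal L$, and its Verdier dual is $IC(\mathcal L^\vee)[2d]$.

\begin{prop}\label{IC}
The symplectic complex $f^*\TT_{Loc_G(\partial X)}$ on $\Lambda$ has a linear Lagrangian whose fiber at $\rho$ is $\Gamma(T,IC(\ad\rho))[1]$.
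\end{prop}

\begin{proof}
We construct the intersection complex in a family over the derived stack $\Lambda$. A constructible complex with coefficients in $\Perf(Y)$ means a functor from the face poset to $\Perf(Y)$. The operations $i^*$, $i^!$, derived direct image from an open union of simplices, and global sections are finite limits. They therefore commute with base change in $Y$.

Fix $\sigma\le\tau$ in $T$. On $U_\tau-D$ we have the universal adjoint local system, with coefficients in $\Perf(\F_\sigma)$, and its pairing $\kappa$. The category $\Perf(BH_\sigma)$ has its usual $t$-structure, so \eqref{ic} makes sense. Consider the space of extensions $\mathcal I$ to $U_\tau$ satisfying \eqref{ic}, together with an extension $\Sym^2\mathcal I\to\OO$ of $\kappa$. We claim that this space is contractible.

Deligne's construction gives such an $\mathcal I$: for $r=1,\dots,d$, take the derived direct image across the strata of codimension $r$ and apply $\tau_{\le r-1}$. If $\mathcal I'$ is another one, then $R\mathrm{Hom}(i^*\mathcal I,i^!\mathcal I')$ lies in degrees $\geq2$ for each stratum in $D$. So restriction to $U_\tau-D$ is an equivalence on mapping spaces from $\mathcal I$ to $\mathcal I'$. Similarly, $i^*\Sym^2\mathcal I$ lies in degrees $\le2r-2$, while $i^!\OO$ lies in degree $2r$. So the space of extensions of $\kappa$ is contractible. This proves the claim.

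The conditions \eqref{ic} are preserved by shrinking $U_\tau$, and by pullback along the maps $\F_{\sigma'}\to\F_\sigma$, which is $t$-exact. By contractibility the extensions form a coherent system over all pairs $\sigma\le\tau$. After pullback to $\Lambda$ they glue to a complex $\mathcal I$ on $T$ with coefficients in $\Perf(\Lambda)$, equipped with a symmetric pairing.

The fundamental chain of $T$ makes the restriction map
\[
\Gamma(T,\mathcal I)[1]\longrightarrow\Gamma(\partial X,\ad)[1]=f^*\TT_{Loc_G(\partial X)}
\]
isotropic. Non-degeneracy can be checked at geometric points. There $\mathcal I$ is $IC(\ad\rho)$, and by uniqueness its pairing is the Verdier self-duality extending $\kappa$. The assertion is then Poincar\'e--Lefschetz duality for $(T,\partial X)$.
\end{proof}

\begin{df}\label{strict}
A commuting $r$-tuple in $G$ defines a local system with fiber $\g$ on $(\mathbb C^*)^r$. The tuple is \emph{strict} if the stalk at $0\in\mathbb C^r$ of its intersection complex is concentrated in degree zero. A type is \emph{strict} if all its tuples are.
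\end{df}

\begin{thm}\label{main}
For every monodromy type $\lambda$, the morphism $f$ factors through a Lagrangian $L_\lambda\to Loc_G(\partial X)$ with $t_0L_\lambda=t_0\Lambda$. Let
\[
\mathcal S_\lambda=Loc_G(X)\times_{Loc_G(\partial X)}L_\lambda
\]
be the corresponding generalized symplectic leaf, and $\iota:Loc_G(X,\lambda)\to\mathcal S_\lambda$ the induced morphism. The factorization can be chosen with the following properties.
\begin{enumerate}
\item The morphism $\iota$ identifies $t_0\mathcal S_\lambda$ with $\mathcal M_G(X,\lambda)$, and pulls the symplectic form back to $\omega_\lambda$.
\item The relative tangent complex $\TT_\iota$ has amplitude $\geq d$. At each point $\rho$,
\[
H^{i-1}(\TT_{\mathcal S_\lambda,\rho})\simeq
\begin{cases}
H^i(\Xb,j_*\ad\rho)&\text{if }i<d,\\
H^{2d-i}(\Xb,j_*\ad\rho)^\vee&\text{if }i>d.
\end{cases}
\]
\item If $\lambda$ is strict, then $L_\lambda=\Lambda$. In this case $(Loc_G(X,\lambda),\omega_\lambda)$ is itself a generalized symplectic leaf, with tangent complex $\Gamma(\Xb,IC(\ad\rho))[1]$.
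\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\lambda$ is strict. Then $j_*\ad\rho=IC(\ad\rho)$, and the pairings agree because both extend $\kappa$. By \eqref{tangent} and the duality used in Proposition~\ref{IC}, the isotropic structure on $f$ is non-degenerate. All the assertions hold with $L_\lambda=\Lambda$. This covers $d\le1$, where every type is strict.

For $d\geq2$, put $m=d-1$, so that $n=3-2d$. By Propositions~\ref{cells} and~\ref{IC}, Theorem~\ref{completion} applies to $f$. It gives $L_\lambda$, and base change gives (1) and the bound on $\TT_\iota$. For $i<d$ the formula in (2) follows from the triangle
\[
\TT_\iota\to\TT_{Loc_G(X,\lambda)}\to\iota^*\TT_{\mathcal S_\lambda}.
\]
For $i>d$ it then follows from $\TT_{\mathcal S_\lambda}\simeq\LL_{\mathcal S_\lambda}[2-2d]$.
\end{proof}

The construction of $L_\lambda$ uses only $\lambda$ and the neighborhood $T$ of the divisor.

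\subsection{Strict tuples}

Let $(\lambda_1,\dots,\lambda_r)$ be a commuting tuple, and put $u_i=1-\mathrm{Ad}(\lambda_i)$. By \cite{cks,kk}, the stalk in Definition~\ref{strict} is computed by the following subcomplex of the Koszul complex:
\[
\g\longrightarrow\bigoplus_iu_i\g\longrightarrow\bigoplus_{i<l}u_iu_l\g\longrightarrow\cdots\longrightarrow u_1\cdots u_r\g .
\]
For $r=2$ its only possible higher cohomology is
\begin{equation}\label{pair}
H^1\simeq(\ker u_1\cap\operatorname{im}u_2)/u_2(\ker u_1).
\end{equation}
By \cite[Proposition 4.9]{pt}, our notion thus agrees for pairs with that of Pantev and To\"en.

If $\lambda_r$ is semisimple, then $\g=\ker u_r\oplus\operatorname{im}u_r$. The complex of the second summand is acyclic. That of the first is a direct summand of the complex of $(\lambda_1,\dots,\lambda_{r-1})$. By induction, a tuple with at most one non-semisimple entry is strict. In particular, Theorem~\ref{main}(3) gives canonical leaves for all semisimple local monodromies, whatever the crossings of $D$.

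\begin{ex}\label{torus}
Take $k=\mathbb C$, $G=SL_2$ and $X=(\mathbb C^*)^2$. Define $\rho:\mathbb Z^2\to G$ by
\[
\rho(a,b)=\begin{pmatrix}1&a+b\sqrt2\\0&1\end{pmatrix}.
\]
For the images of any two non-zero elements of $\mathbb Z^2$, the space \eqref{pair} has dimension one.

The type of $\rho$ is not strict on any normal crossings compactification $\Xb$. Indeed, $\Xb$ is dominated by a surface obtained from $\mathbb P^1\times\mathbb P^1$ by blowing up boundary points. Each blow-up preserves the existence of a crossing whose meridians form a basis of $\pi_1(X)$. At the image of such a crossing in $\Xb$, the local fundamental group surjects onto $\mathbb Z^2$. This image is therefore a crossing with two non-zero meridians.
\end{ex}

\subsection{Optimality}

\begin{prop}\label{sharp}
For every $d\geq2$ there are $X\subset\Xb$ of dimension $d$ and a type $\lambda$ for $SL_2$ with the following property. No morphism $\iota$ from $Loc_G(X,\lambda)$ to a $(2-2d)$-shifted symplectic stack both pulls the symplectic form back to $\omega_\lambda$ and has $\TT_\iota$ of amplitude $\geq d+1$.
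\end{prop}

\begin{proof}
Such a morphism would be an isomorphism on $H^{d-1}$ of the tangent complexes. The cup product on $H^d(\Xb,j_*\ad\rho)$ would then be non-degenerate for every $\rho$ of type $\lambda$. This pairing factors through the map
\begin{equation}\label{toIH}
H^d(\Xb,j_*\ad\rho)\longrightarrow IH^d(\Xb,\ad\rho).
\end{equation}
It suffices to find a local system for which \eqref{toIH} is not injective.

For $d=2$, take Example~\ref{torus} with $\Xb=\mathbb P^1\times\mathbb P^1$. The cone of $j_*\ad\rho\to IC(\ad\rho)$ is a skyscraper sheaf in degree one, of rank one at each of the four crossings. We get an exact sequence
\[
IH^1(\Xb,\ad\rho)\to\mathbb C^4\to H^2(\Xb,j_*\ad\rho)\to IH^2(\Xb,\ad\rho).
\]
The first term injects into $H^1(X,\ad\rho)$, because the cone of $IC(\ad\rho)\to Rj_*\ad\rho$ lies in positive degrees. The space $X$ is homotopy equivalent to a real $2$-torus, and $H^0(X,\ad\rho)$ is a line. Duality and the vanishing of the Euler characteristic give $\dim H^1(X,\ad\rho)=2$. So the kernel of \eqref{toIH} contains a class $x\neq0$.

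For $d>2$, take the product with an abelian variety of dimension $d-2$ and pull back $\rho$. Let $\eta\neq0$ be a class of degree $d-2$ on the abelian variety. By the K\"unneth formula, $x\otimes\eta$ is a non-zero element of the kernel of \eqref{toIH}.
\end{proof}

\section{Towards uniqueness of the leaves}\label{s5}

Two questions are not settled here. The first is how the leaves $\mathcal S_\lambda$ obtained from different choices are related. Theorem~\ref{main} determines their truncation and their tangent cohomology outside degree $d-1$. We do not prove a uniqueness statement for the derived stack itself.

The second concerns weaker boundary conditions. As in \cite{pt}, we prescribe the simultaneous conjugacy class of the monodromies at each crossing. Prescribing only the individual classes gives a union of stacks $\mathcal M_G(X,\lambda)$, possibly over a continuous family of types. Each of them is the truncation of a leaf, but we do not know whether their union always is.

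\end{document}
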